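\documentclass[prl,aps,twocolumn]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\usepackage{bm}
\usepackage{amsmath}

\begin{document}

\title{The normal phase of an imbalanced Fermi gas through third order in the minority concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly imbalanced Fermi gas is a dilute liquid of Fermi polarons, whose
energy is known at arbitrary coupling up to the square of the minority
concentration $x$. In this letter, the expansion is carried through order
$x^3$. All its coefficients follow from the dispersion relation of a single
polaron, apart from one p-wave scattering volume that enters at order
$x^{8/3}$. Exact formulas are obtained for the $x^{7/3}\ln x$ and $x^3\ln^2x$
terms and for the interaction energy of order $x^3$. Their origin is traced to
Landau damping in the majority Fermi sea.
\end{abstract}

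\maketitle

Strongly interacting systems often become simple again when their excitations
are dilute. The density of quasi-particles then serves as an expansion
parameter, and the interaction enters only through a few of their properties.
This idea underlies the theory of $^3$He-$^4$He solutions \cite{bbp}, and it has
found a particularly clean application in spin imbalanced ultra-cold gases
\cite{nascimbene,navon}. There, each minority atom is dressed by particle-hole
excitations of the majority and forms a Fermi polaron
\cite{chevy,lobo,prokofev,cg,review}, whose energy $\mu_p$ and effective mass
$m^*$ are accurately known. At unitarity, $\mu_p=AE_{F1}$ with $A\simeq-0.61$,
and $m^*\simeq1.20m$. Here $m$ and $E_{F1}=k_{F1}^2/2m$ are the mass and Fermi
energy of the majority atoms, and $\hbar=1$.

At a small concentration $x=n_2/n_1$ of fermionic impurities, the normal phase
obeys the Landau-Pomeranchuk law
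\be
\label{LP}
\frac{E}{E_{FG1}}=1+\frac{5A}{3}x+r\,x^{5/3}+Fx^2+\ldots,
\ee
where $E_{FG1}$ is the energy of the ideal majority gas and $r=m/m^*$. Mora and
Chevy \cite{mc} found that, at any coupling,
\be
\label{F}
F=\frac59\nu^2,\qquad \nu=\frac{d\mu_p}{dE_{F1}}.
\ee
Yu, Z\"ollner and Pethick \cite{yzp} traced this term to the exchange of
majority density fluctuations. The mediated interaction has since been measured
\cite{baroni} and re-examined theoretically \cite{constraints,pessoa}, but to
our knowledge the exact expansion still stops at Eq.~\eqref{LP}. Ref.~\cite{mc}
anticipates a next term in $x^{7/3}$ and suggests that, for an analytic
self-energy, all higher coefficients are single-polaron properties. Giraud and
Combescot \cite{gc} obtained interaction terms in $x^{7/3}$ from a variational
ansatz. At weak coupling, the energy is known for any $x$ to second order in the
scattering length $a$ \cite{kanno}, and numerically to third order
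\cite{third}. Pethick and Schwenk \cite{ps} pointed out that the second order
contains an $x^{7/3}\ln x$ term.

In this letter, we obtain the next three orders of the expansion at arbitrary
coupling and for any bare minority mass $m_2$. Let $E_{\rm pol}(p)$ be the
complex energy of one polaron, defined by the pole of its Green's function. We
show that
\be
\label{central}
\begin{split}
\frac{E}{E_{FG1}}={}&1+\sum_{p<k_{F2}}\frac{{\rm Re}\,E_{\rm pol}(p)}{E_{FG1}}+Fx^2\\
&+F_{8/3}\,x^{8/3}+F_3\,x^3+O(x^{10/3}),
\end{split}
\ee
where $k_{F2}=x^{1/3}k_{F1}$ and
\begin{align}
F_{8/3}={}&\frac{2}{\pi}\,r\,k_{F1}^3v_p+\frac23\,\nu E_{F1}\frac{dr}{dE_{F1}}\nonumber\\
&-\frac{r^2\nu}{36}\left(\nu-6\,\frac{m^*-m_2}{m}\right),\label{F83}\\
F_3={}&\frac{\pi^2\,(265+36\ln2-36\,{\cal C})}{13608}\;r\,\nu^4\nonumber\\
&+\frac{10}{27}\,\nu^2E_{F1}\frac{d\nu}{dE_{F1}}-\frac{5}{81}\,\nu^3.\label{F3}
\end{align}
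Derivatives are taken at fixed $a$, ${\cal C}=0.9159\ldots$ is Catalan's
constant, and all remainders are understood up to powers of logarithms. The only
two-impurity parameter is $v_p$, the p-wave scattering volume of two polarons
with opposite momenta $\pm\bm\kappa$ ($\tan\delta_1\simeq-v_p\kappa^3$). We also
show that, with $u=p/k_{F1}$ and $\ell=\ln u^2$,
\be
\label{disp}
\begin{split}
{\rm Re}\,E_{\rm pol}={}&\mu_p+\frac{p^2}{2m^*}\bigg[1+u^2\Big(\frac{\nu^2}{15}\,\ell+b_1\Big)\\
&+u^4\Big(\frac{\nu^4}{189}\,\ell^2+b_2\,\ell+b_3\Big)+\ldots\bigg],
\end{split}
\ee
where the $b_i$ are single-polaron constants. The leading logarithms of orders
$x^{7/3}$ and $x^3$ in Eq.~\eqref{central} are therefore
\be
\label{logs}
\frac{2}{63}\,r\nu^2\,x^{7/3}\ln x
\quad{\rm and}\quad
\frac{20}{15309}\,r\nu^4\,x^3\ln^2x .
\ee

Our hypotheses are those of Fermi liquid theory. The polaron is taken to be the
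ground state of one impurity, with a finite residue and mass and a gap to
molecular states. Polarons are assumed to form no bound state or threshold
resonance with each other, and their exponentially weak pairing \cite{bfs} is
ignored. In technical terms, high-energy modes can be integrated out and leave
smooth vertices \cite{eft}. We do not prove these hypotheses. Given them, our
results are derived by the power counting of effective field theory \cite{hf} and
hold to all orders in $a$.

We begin at fixed $\mu_1$ and $n_2$, and compute
\be
\Phi=(E-\mu_1N_1)/{\cal V}+P_0(\mu_1)
\ee
in powers of $k\equiv k_{F2}$, up to $k^9$. Here ${\cal V}$ is the volume and
$P_0$ the pressure of the ideal majority gas. At this stage $k_{F1}$, the Fermi
velocity $v$ and the density of states $N_0=mk_{F1}/2\pi^2$ refer to that gas at
chemical potential $\mu_1$.

The low-energy theory contains polarons with a polynomial dispersion
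$\epsilon_p=p^2/2m^*+O(p^4)$, measured from $\mu_p$, and majority atoms near
their Fermi surface. Every vertex involves a polaron, since the majority gas is
otherwise ideal. Time derivatives are removed from the vertices by redefining the
fields. We keep the finite part of power divergent integrals, which only
redefines the couplings, so that loops without an external scale vanish.

The main vertex $f$ takes a polaron from $\bar{\bm p}+\bm q/2$ to
$\bar{\bm p}-\bm q/2$, and an atom from $\bm K-\bm q/2$ to $\bm K+\bm q/2$. By
parity, time reversal and hermiticity, it is real and even in $\bm q$. On the
Fermi surface,
\be
\label{vertex}
N_0f=\nu+3\left(1-\frac{m_2}{m^*}\right)\frac{\bar{\bm p}\cdot\hat{\bm K}}{k_{F1}}+O(k^2).
\ee
The first term follows from varying $\mu_1$ \cite{bruun,yzp}. The second follows
from Galilean invariance, as in Ref.~\cite{bbp}: a boost of the Fermi sea by
$\bm U$ changes its occupations by $\bm K\cdot\bm U\,\delta(K^2/2m-\mu_1)$, and
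must shift the polaron energy by $(1-m_2/m^*)\bar{\bm p}\cdot\bm U$. Finally,
the Pauli principle requires at least two gradients in a local vertex between two
polarons, and at least four between three polarons.

Integrating out the majority atoms generates retarded interactions $W_n$ among
$n$ polarons. The simplest is $-f^2$ times the Lindhard function. For a momentum
transfer $q\sim k$ and an imaginary frequency $\omega\sim k^2$,
\be
\label{W2}
W_2=-\frac{\nu^2}{N_0}+D+O(k^2),\qquad D=\gamma\,\frac{|\omega|}{q},
\ee
with $\gamma=\pi\nu^2/2N_0v=\pi^3\lambda$ and $\lambda=\nu^2/k_{F1}^2$. The
constant is a contact interaction between identical fermions. It vanishes as an
operator, so the diagrams containing it cancel to all orders and we drop it. The
leading interaction is thus the Landau damping term $D$.

We now determine which diagrams contribute, by separating the regions of
integration \cite{regions}. Consider first slow frequencies, $\omega\sim k^2$.
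The free polaron gas gives $\Phi-\mu_pn_2\sim k^5$. A vertex of order $k^j$ among
$n$ polarons adds $n-1$ loops, each of order $k^5$, and $n$ propagators, each of
order $k^{-2}$. It therefore costs a factor $k^{3n-5+j}$, and we must keep all
diagrams whose total cost is at most $k^4$. In particular, $D$ costs $k^2$. The
terms of order $k^2$ in $W_2$, including the local p-wave vertex, cost $k^3$,
and those of order $k^3$ cost $k^4$. Local vertices among three or more polarons
are negligible.

The non-local part of $W_n$ comes from rings of $n$ majority propagators, with
momenta $\bm K+\bm l_j$ and frequencies $\zeta+\omega_j$. When all the
$\zeta+\omega_j$ have the same sign, the poles in $|\bm K|$ lie on the same side
of the contour and the ring is a power series in $\bm l_j$ and $\omega_j$, that
is, a local vertex. The residues picked up in the remaining window of $\zeta$
give
\be
\label{ring}
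-N_0f^n\sum_ji\omega_j\bigg\langle\prod_{h\neq j}
\frac{1}{i\omega_{hj}-\bm v\cdot\bm l_{hj}-l_{hj}^2/2m}\bigg\rangle ,
\ee
up to relative corrections $O(\omega/\mu_1)$. Here
$\omega_{hj}=\omega_h-\omega_j$, $\bm l_{hj}=\bm l_h-\bm l_j$, and the brackets
average over the direction of $\bm v$. Each denominator is of order $k$, and its
zero is integrable up to a logarithm. The ring is thus of order $k^{3-n}$ and
costs $k^{2n-2}$, which rules out $n\geq4$.

The case $n=3$ is removed by loop cancellation \cite{nm}. Let $(\bm q_1,\omega_1)$
and $(\bm q_2,\omega_2)$ now label two of the legs, and set
$u_i=i\omega_i-\bm v\cdot\bm q_i$. Without the terms $l^2/2m$, Eq.~\eqref{ring}
is proportional to
\be
\label{anti}
\left\langle\frac{\omega_2u_1-\omega_1u_2}{u_1u_2(u_1+u_2)}\right\rangle ,
\ee
which changes sign when the two legs are exchanged. The two orientations of the
ring therefore cancel. If $\theta$ is the angle between $\bm q_1$ and $\bm q_2$,
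each orientation is of order $1/\sin\theta$, and the terms $l^2/2m$ or a gradient
in $f$ correct it by a relative amount of at most $k/\sin\theta$. After
integration over $\sin\theta\,d\theta$, the remainder is $O(k\ln k)$ and costs
$k^5$. Vertices with additional majority legs are negligible as well. The largest
of them couples one polaron to two particle-hole pairs. Joined to two other
polarons, it gives a product of two Lindhard functions, which is a constant plus
$O(k)$. Joined to a second vertex of the same kind, it gives a non-local term of
order $k^4$ at most.

Consider next fast frequencies, $\omega\sim vk$. A polaron carries them only
virtually, with a propagator $1/i\omega$ that depends neither on its momentum nor
on the occupations. A fast loop thus has no scale, unless a momentum exchanged
between different polarons flows through it. Take a fast subdiagram with $V$
vertices $f$, $L$ rings and $N\geq2$ polaron lines. It has $V-L-N+1\geq1$ loops
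of order $k^4$ and $V-N$ polaron propagators of order $k^{-1}$, and by
Eq.~\eqref{ring} each ring is now of order $k^{2-n}$. Closing the polaron lines
gives $k^{3N}$, so that its contribution to $\Phi$ is of order
$k^{4+2(V-L)}$.

Only $V-L=N=2$ could matter, nominally at order $k^8$. The diagrams concerned are
the exchange of two pairs, and the three-leg ring with two legs on one polaron.
However, two legs can be attached to a polaron line in either order, and
\be
\frac{1}{i\omega-\delta}+\frac{1}{-i\omega-\delta'}\simeq\frac{\delta+\delta'}{\omega^2},
\ee
where the recoil energies $\delta,\delta'$ are $O(k^2)$. This gains one power of
$k$. The two-pair exchange has this gain on both lines. The ring has it once, and
gains a second power from Eq.~\eqref{anti}. A gradient or a two-pair vertex can
spoil one of these cancellations, but itself costs a power of $k$. Fast loops
therefore start at $k^{10}$.

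Two further regions are harmless. A fast line can be dressed by loops with momenta
of order $k^{1/2}$, for which its frequency is slow. By the slow counting, each
such loop costs a power of $k$, like a gradient. A line with
$q\sim\omega/v\sim k^2$ nominally costs $k^4$. But a uniform potential couples
only to the conserved number of polarons, and the remaining dipole coupling costs
another $k^2$. Through order $k^9$, we are left with the first order in $W_2$ and
the second order in $D$.

To evaluate these terms, we rotate to real frequencies, where
$D=-i\gamma|\omega|/q$. The polaron propagator is split into vacuum and medium
parts, as in Ref.~\cite{kaiser},
\be
\label{G}
G(p,e)=\frac{1}{e-\epsilon_p+i0}+2\pi i\,n_p\,\delta(e-\epsilon_p),
\ee
with $n_p=\theta(k-p)$. At fixed $n_2$ the anomalous diagrams are omitted
\cite{klw}, so that $G^2$ means $\partial G/\partial\epsilon_p$ at fixed $n_p$.
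We expand in powers of the occupations and write $\int_p=\int d^3p/(2\pi)^3$.
The linear terms are obtained by opening one line in all possible ways. This
yields the on-shell self-energy $\Sigma$ of a lone polaron, while $G^2$ supplies
the second order shift $\Sigma\,\partial_e\Sigma$ of the pole. The linear terms
thus add up to $\int_pn_pE_{\rm pol}(p)$. Since $\Phi$ is real, we can take the
real part of every term. This gives the sum in Eq.~\eqref{central}, and it
remains to compute the terms that are non-linear in the occupations.

At first order in $W_2$, they read $\frac12\int_{p}\int_{p'}n_pn_{p'}f_{22}$. The
direct part of $f_{22}$ and the local vertices are polynomials. With
$\bm p,\bm p'=\bar{\bm p}\pm\bm q/2$, the exchange part is the principal value
\be
\label{fex}
f_{\rm ex}={\rm P}\!\int_K f^2\,
\frac{n^{(1)}_{\bm K-\bm q/2}-n^{(1)}_{\bm K+\bm q/2}}
{\bm K\cdot\bm q/m-\epsilon_p+\epsilon_{p'}},
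\ee
where $n^{(1)}$ is the majority occupation. Let us multiply $\bm p$ and $\bm p'$
by a common factor $t$. After dividing numerator and denominator by $t$, we see
that Eq.~\eqref{fex} is smooth at $t=0$. The change $\bm K\to-\bm K$ shows that
it is even in $t$. Hence $f_{22}$ contains only even powers of $k$, whatever the
gradient corrections to $f$ and $\epsilon_p$. It contributes to $\Phi$ neither at
order $k^7$ nor at order $k^9$.

Up to polynomials and terms $O(k^4)$, Eq.~\eqref{fex} equals
$N_0\,{\rm P}\langle f^2c/(c-s)\rangle$, with $c=\hat{\bm K}\cdot\hat{\bm q}$ and
$s=\bar{\bm p}\cdot\hat{\bm q}/m^*v$. We insert Eq.~\eqref{vertex} and use
${\rm P}\langle c/(c-s)\rangle\simeq1-s^2$ and
${\rm P}\langle c^2/(c-s)\rangle\simeq s$. This gives
\be
\label{f22}
f_{22}=\frac{6\pi v_p}{m^*}\,q^2
-\frac{\nu}{N_0}\left(\nu-6\,\frac{m^*-m_2}{m}\right)s^2+O(k^4).
\ee
To identify the first term, note that the only antisymmetric polynomial
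amplitude of degree two is the scalar product of the initial and final relative
momenta. When the total momentum vanishes, no energy is transferred and $s=0$,
so that this polynomial is the whole amplitude. Its coefficient defines $v_p$.

From here on we use the units $k=2m^*=1$. Set $\kappa=q/2$ and
$z=|\bar{\bm p}\cdot\hat{\bm q}|$. The measure on two Fermi spheres is
\be
\label{measure}
d^3p\,d^3p'=64\pi^2\kappa^2\left[1-(\kappa+z)^2\right]d\kappa\,dz,
\ee
with $\kappa+z<1$, and $\bar p_\perp^2$ is uniformly distributed between $0$ and
the square bracket. The mean values of $q^2$ and $z^2$ are then $6/5$ and $1/20$.
Dividing by $E_{FG1}/{\cal V}$, we obtain from Eq.~\eqref{f22} the first and last
terms of Eq.~\eqref{F83}.

We turn to the second order in $D$. There are three diagrams: the repeated
self-energy, the crossed exchange, and the polaron ring,
\be
\label{three}
\begin{split}
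&\Phi_a=\tfrac12\!\int(\Sigma G)^2,\qquad
\Phi_b=\tfrac14\!\int DD'\,G_1G_2G_4G_3,\\
&\Phi_c=-\tfrac14\!\int D^2\chi^2 .
\end{split}
\ee
Here $\chi=-\int GG$, $\Sigma=-\int DG$, and the integrals run over momenta and
frequencies. In $\Phi_b$, $\bm p_2=\bm p_1+\bm q$, $\bm p_3=\bm p_1+\bm q'$ and
$\bm p_4=\bm p_1+\bm q+\bm q'$. The frequency integral in the self-energy gives
$\Sigma(p_1,e)=\gamma\int_{p_2}\sigma_2(e)/q$, where
\be
\label{sigma}
\sigma_j(e)=\frac{e-\epsilon_j}{\pi}\ln\frac{\epsilon_j-e-i0}{\Omega_c}
+i\,n_j|e-\epsilon_j|
\ee
and $\Omega_c\sim vq$ is a real cutoff.

In $\Phi_b$ we insert the identity
$G_2^{-1}+G_3^{-1}-G_1^{-1}-G_4^{-1}=2\,\bm q\cdot\bm q'$. This produces four
terms with three propagators each, which are equal by relabeling. Both $\Phi_a$
and $\Phi_b$ are then expressed through
${\cal F}=\int\frac{de}{2\pi i}\,G_1\sigma_2\sigma_3$:
\be
\label{ab}
\Phi_a+\Phi_b=\frac{\gamma^2}{2}\int_{p_1}\!\int_{p_2}\!\int_{p_3}\frac{1}{qq'}
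\left[\frac{\partial{\cal F}}{\partial\epsilon_1}
-{\rm P}\frac{\cal F}{\bm q\cdot\bm q'}\right].
\ee
Let $w_j=\epsilon_1-\epsilon_j$. By Eqs.~\eqref{G} and \eqref{sigma}, the real
part of the non-linear terms of ${\cal F}$ is
\be
\label{calF}
\begin{split}
&|w_2w_3|\left\{\tfrac12n_2n_3+n_1\left[n_3\theta(w_2)+n_2\theta(w_3)-n_2n_3\right]\right\}\\
&=w_2w_3\left\{\tfrac12n_2n_3+n_1\left[2\theta(w_2)\theta(w_3)-n_2n_3\right]\right\}.
\end{split}
\ee
The term $\frac12n_2n_3$ is the half residue of the vacuum part of $G_1$. The
frequency integral is cut off symmetrically because $D$ is even. The second line
follows by going through the orderings of the three energies and the Fermi level.
All logarithms, and $\Omega_c$, have dropped out. We write
$\Phi_a+\Phi_b=\lambda^2(X_a-X_b)/1024\pi^3$, where $X_a$ and $X_b$ are the two
integrals in Eq.~\eqref{ab} taken with the measure $d^3p_1d^3p_2d^3p_3$.

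In the term $\frac12n_2n_3$, we integrate over $\bm p_1$ first. We set
$\bm p_{2,3}=\bar{\bm p}\pm\bm\kappa$ and $\bm p_1=\bar{\bm p}+\bm R$, and use
spheroidal coordinates $(\xi,\eta,\varphi)$ for $\bm R$ with foci $\pm\bm\kappa$.
Then
\begin{gather*}
d^3p_1/qq'=\kappa\,d\xi\,d\eta\,d\varphi,\qquad
R_\perp^2=\kappa^2(\xi^2-1)(1-\eta^2),\\
\rho\equiv\bm q\cdot\bm q'=\kappa^2(\xi^2+\eta^2-2),\\
w_{2,3}=\rho+2\bar{\bm p}\cdot(\bm R\mp\bm\kappa).
\end{gather*}
Averaging over $\varphi$ and the sign of $\eta$ replaces $w_2+w_3$ by $2\rho$,
and $w_2w_3/\rho$ by $\rho+4z^2+(2\bar p_\perp^2-4z^2)R_\perp^2/\rho$. On
$\xi>1$, $|\eta|<1$, the finite parts of the integrals of $1$, $\rho/\kappa^2$
and $R_\perp^2/\rho$ are $-2$, $8/3$ and ${\cal C}-3/2$. For the last one, write
\[
\frac{R_\perp^2}{\rho}=1-\eta^2+\frac{(1-\eta^2)^2}{\xi^2+\eta^2-2}.
\]
The first part gives $-4/3$. After the principal value in $\xi$, the substitution
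$\eta=\sqrt2\sin(t-\pi/4)$ turns the second into
$\int_0^{\pi/2}\sin^2(2t)\ln\cot(t/2)\,dt={\cal C}-1/6$. By Eq.~\eqref{measure},
the integrals of $\kappa^3$, $\kappa z^2$ and $\kappa\bar p_\perp^2$ over the two
spheres are $10$, $1$ and $6$ times $32\pi^2/945$. This term therefore
contributes
\be
\label{X1}
X_a^{(1)}=\frac{5120\,\pi^3}{2835},\qquad
X_b^{(1)}=\frac{128\,\pi^3}{2835}\,(5+6\,{\cal C}).
\ee

In the term proportional to $n_1$, both $\bm p_2$ and $\bm p_3$ run over a ball
of radius $p_c$, with $p_c=p_1$ or $p_c=1$. On such a ball,
\begin{align*}
U_0&=\int\frac{d^3p_2}{q}=2\pi\left(p_c^2-\frac{p_1^2}{3}\right),\\
U_1&=\int d^3p_2\,\frac{w_2}{q}=\pi\left(2p_c^2p_1^2-p_c^4-\frac{7p_1^4}{15}\right),
\end{align*}
and
$X_a^{(2)}=2\int_{p_1<1}d^3p_1\,(2U_0U_1|_{p_c=p_1}-U_0U_1|_{p_c=1})$.
In $X_b$ we integrate along rays. The weight reduces to
$dq\,dq'\,d\hat{\bm q}\,d\hat{\bm q}'/\hat{\bm q}\cdot\hat{\bm q}'$, so only the
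part of $\int dq\,w_2$ that is odd in $\hat{\bm q}$ contributes. Since
$w_2=-q(q+2b)$ with $b=\bm p_1\cdot\hat{\bm q}$, this part is $-2b^3/3$ for any
$p_c$. The kernel ${\rm P}(1/\hat{\bm q}\cdot\hat{\bm q}')$ has the eigenvalues
$4\pi$ and $-8\pi/3$ on the Legendre polynomials $P_1$ and $P_3$. With
$c^3=\frac35P_1(c)+\frac25P_3(c)$, the angular integral of $b^3b'^3$ is
$176\pi^2p_1^6/105$. We find
\be
\label{X2}
X_a^{(2)}=\frac{4096\,\pi^3}{2835},\qquad
X_b^{(2)}=\frac{2816\,\pi^3}{8505}.
\ee

The ring $\Phi_c$ is quadratic in the occupations and is most easily computed at
imaginary frequency. There $\chi=\int_pn_p\,2\Delta/(\omega^2+\Delta^2)$ with
$\Delta=\epsilon_{\bm p+\bm q}-\epsilon_p$, and the frequency integral of
$\omega^2\chi^2$ has the kernel $2\Delta\Delta'/(|\Delta|+|\Delta'|)$. Let $z_1$
and $z_2$ be the projections of the two momenta on $\hat{\bm q}$, and set
$\bar z=(z_1+z_2)/2$ and $d=|z_1-z_2|/2$. Then $\Phi_c=-\lambda^2T/32$, with
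\begin{gather*}
T=\frac12\int_{-1}^1dz_1dz_2\,(1-z_1^2)(1-z_2^2)\,\Psi,\\
\Psi=\int_0^\infty d\kappa\,\kappa\left[\phi(\kappa+\bar z)+\phi(\kappa-\bar z)\right],
\end{gather*}
and $\phi(t)=(t^2-d^2)/[2\max(|t|,d)]$. The finite part of $\Psi$ is even in
$\bar z$, obeys $\partial_{\bar z}^2\Psi=2\phi(\bar z)$, and equals $5d^3/12$ at
$\bar z=0$. Hence
\[
\Psi=\begin{cases}
(d^2-\bar z^2)(5d^2-\bar z^2)/12d, & 0\le\bar z<d,\\
\bar z(\bar z^2-d^2)/6-\bar zd^2\ln(\bar z/d), & \bar z>d.
\end{cases}
\]
Let $\psi(\eta)$ be its value at $\bar z=(1+\eta)/2$, $d=(1-\eta)/2$. Since
$\Psi$ is homogeneous of degree three,
$T=4\int_{-1}^1d\eta\,\psi\,(1/35-\eta^2/63)$. The two moments are
$\int\psi=5/24$ and $\int\eta^2\psi=11/360+(2/15)\ln2$, so that
$T=2(31-12\ln2)/2835$.

Collecting the three diagrams, we obtain
\be
\label{second}
\begin{split}
\frac{\Phi_a+\Phi_b+\Phi_c}{\lambda^2}
&=\frac{1}{315}-\frac{37+18\,{\cal C}}{68040}-\frac{31-12\ln2}{45360}\\
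&=\frac{265+36\ln2-36\,{\cal C}}{136080}.
\end{split}
\ee
Restoring the factor $k^9/2m^*$ and dividing by
$E_{FG1}/{\cal V}=k_{F1}^5/20\pi^2m$ gives the first term of Eq.~\eqref{F3}. The
Pauli principle provides a test of the signs and weights, including the half
residue in Eq.~\eqref{calF}. The leading divergences of $\Phi_a$, $\Phi_b$ and
$\Phi_c$ are $\frac12$, $-\frac14$ and $-\frac14$ times
$\gamma^2n_2^2\int_q1$. They cancel, as they must in the absence of an s-wave
vertex.

We can now return to fixed $n_1$, using
$E/{\cal V}={\rm max}_{\mu_1}(\mu_1n_1-P_0+\Phi)$. Expanding around
$\mu_1=E_{F1}$, with primes for derivatives with respect to $\mu_1$,
\be
\label{legendre}
\frac{E-E_{FG1}}{\cal V}=\Phi+\frac{\Phi'^2}{2N_0}
+\frac{\Phi''\Phi'^2}{2N_0^2}-\frac{N_0'\Phi'^3}{6N_0^3}+O(n_2^4).
\ee
Here $\Phi'=n_2(\nu+3k^2r'/10m)+O(k^7)$, $N_0=3n_1/2E_{F1}$ and
$N_0'=N_0/2E_{F1}$. The second term yields $Fx^2$ and the middle term of
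Eq.~\eqref{F83}. The next two yield the last line of Eq.~\eqref{F3}. This
completes the derivation of Eqs.~\eqref{central}--\eqref{F3}.

It remains to establish the logarithms in Eq.~\eqref{disp}. We again set
$2m^*=1$, and allow for the corrections $\epsilon_p=p^2(1+\beta p^2)$ and
$f\to f(1+\alpha q^2)$. By Eq.~\eqref{sigma}, the on-shell self-energy of a lone
polaron is the integral of
$(\gamma/\pi)(1+\alpha q^2)^2(w/q)\ln[(-w-i0)/\Omega_c]$, with
$w=\epsilon_p-\epsilon_{\bm p+\bm q}$. Along a ray, the only part of the real
logarithm that introduces a scale is $\ln|1+2b/q|$, where
$b=\bm p\cdot\hat{\bm q}$. It is multiplied by the polynomial
$Q(q)=qw(1+\alpha q^2)^2$. At large $q$, the coefficient of $1/q$ in this product
is $-\int_0^{-2b}Q\,dq$, and opposite rays contribute equally. For a momentum
cutoff $\Lambda$ we thus find, up to polynomials,
\be
\label{oneloop}
\begin{split}
\Sigma&=\frac{\gamma}{\pi}\left(\ln\frac{p^2}{\Lambda^2}-i\pi\right)
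\int_{p'<p}\frac{w}{q}\,(1+\alpha q^2)^2\\
&\simeq\frac{\lambda p^4}{15}\left(\ln\frac{p^2}{\Lambda^2}-i\pi\right)
\left[1+\frac{10\beta+16\alpha}{7}\,p^2\right].
\end{split}
\ee
In the second line, the angular averages of $1/q$ and $q$ at fixed $p'<p$ are
$1/p$ and $p+p'^2/3p$. The leading term gives the coefficient $\nu^2/15$ in
Eq.~\eqref{disp}. Its imaginary part is the known $p^4$ damping of the polaron
\cite{bruun,tc}.

The double logarithm follows from the renormalization group, as for dilute gases
\cite{bn}. By the power counting above, it can only come from a $D$ loop that
dresses the propagator or the vertex in Eq.~\eqref{oneloop}. Including the
residues of its two polaron legs, the vertex correction is
\be
\frac{\delta f}{f}=-\frac12\int_l\int_0^\infty\! d\Omega\,\frac{\gamma\Omega}{\pi l}
\left(\frac{1}{\Omega+\Delta}-\frac{1}{\Omega+\Delta'}\right)^2,
\ee
where $\Delta=\epsilon_{\bm p+\bm l}-\epsilon_p$ and
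$\Delta'=\epsilon_{\bm p'+\bm l}-\epsilon_{p'}$. At large $l$,
$\Delta-\Delta'=2\bm l\cdot\bm q$ and the integral of $\Omega/(\Omega+l^2)^4$ is
$1/6l^4$, so that $\delta f/f=(\lambda q^2/36)\ln(p^2/\Lambda^2)$. The couplings
therefore run with $\ell$ as $d\alpha/d\ell=\lambda/36$ and
$d\beta/d\ell=\lambda/15$. By Eq.~\eqref{oneloop}, the coefficient of $p^6$ runs
at the rate $\lambda(10\beta+16\alpha)/105$, plus a constant. Its leading
logarithm is
\be
\frac{\lambda}{105}\left(\frac{10\lambda}{15}+\frac{16\lambda}{36}\right)\frac{\ell^2}{2}
=\frac{\lambda^2\ell^2}{189},
\ee
as stated. Summing Eq.~\eqref{disp} over the minority Fermi sea gives
Eq.~\eqref{logs}.

These results can be tested in the weak coupling limit with equal masses, where
$\nu\simeq2k_{F1}a/\pi$. With $y=x^{1/3}$, Kanno's second order energy
\cite{kanno,ps} is $E^{(2)}=E_{FG1}\,\nu^2I/42$, where
\be
\begin{split}
I={}&22y^3(1+y)-4\ln(1+y)-4y^7\ln(1+1/y)\\
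&+\tfrac12y(1-y)^2(1+y)(15+11y+15y^2)\\
&+\tfrac74(1-y)^4(1+y)(1+3y+y^2)\ln\frac{1-y}{1+y}.
\end{split}
\ee
For small $y$,
\be
\label{kanno}
\begin{split}
I={}&35y^3-14y^5+\tfrac{70}{3}y^6+\left(4\ln y-\tfrac{284}{105}\right)y^7\\
&-\tfrac72y^8+\tfrac23y^9+\ldots
\end{split}
\ee
Independently, the second order polaron energy of Trefzger and Castin, Eq.~(19)
of Ref.~\cite{tc}, expands as
\be
\frac{\nu^2E_{F1}}{2}\left[1-\frac{2u^2}{3}
+\left(\frac{2\ell}{15}-\frac{32}{225}\right)u^4+\frac{2u^6}{35}+\ldots\right].
\ee
This agrees with Eq.~\eqref{disp}. Its sum over the Fermi sea reproduces all four
odd powers in Eq.~\eqref{kanno}, as Eq.~\eqref{central} requires, since
$F_3=O(a^3)$. The $y^6$ term is $Fx^2$. Finally, the static Lindhard function
$N_0(1-q^2/12k_{F1}^2)$ gives $k_{F1}^3v_p=-\pi\nu^2/36$. Eq.~\eqref{F83} then
yields $F_{8/3}=-\nu^2/18-\nu^2/36=-\nu^2/12$, which is the $y^8$ term. The
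contributions in $\nu^4$ start at fourth order in $a$ and are not tested by this
comparison.

The structure of Eq.~\eqref{central} has a simple interpretation. Polarons move
slowly compared with the majority atoms, and the instantaneous short-range
attraction that they feel is inoperative between identical fermions. What
remains at lowest order is dissipative. Acting once, it damps a polaron and bends
its dispersion, while Pauli blocking by the other polarons merely suppresses the
damping. It must act twice to produce a real interaction energy, which is
Eq.~\eqref{second}.

This also settles the status of the earlier expectations. There is no interaction
energy of order $x^{7/3}$. The terms found in Ref.~\cite{gc} were obtained with an
ansatz that leaves a spurious gap between the polaron and the particle-hole
continuum \cite{tc}. In the exact theory this continuum starts at $\mu_p$, so
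that the self-energy is not analytic beyond the order needed for Eq.~\eqref{F}.
The single-polaron description suggested in Ref.~\cite{mc} nevertheless holds at
orders $x^{7/3}$ and $x^3$. It fails at order $x^{8/3}$. No general identity can
eliminate $v_p$, because a direct p-wave interaction between minority atoms would
change it without affecting any one-impurity quantity.

Finally, we evaluate the new coefficients at unitarity, where $\nu=A$ and the
derivatives of $r$ and $\nu$ vanish. With $A=-0.61$ and $m^*=1.20m$, the two
coefficients in Eq.~\eqref{logs} are $9.8\times10^{-3}$ and $1.5\times10^{-4}$,
and
\be
F_{8/3}\simeq0.53\,k_{F1}^3v_p-0.021,\qquad F_3\simeq0.036,
\ee
to be compared with $F\simeq0.21$. In the grand-canonical ensemble, the pressure
of the ideal polaron gas is multiplied by
\be
1-\frac{u^2}{14}\left[\nu^2\left(\ln u^2-\frac27\right)+15\,b_1\right]+O(u^3),
\ee
where now $u^2=m^*(\mu_2-\mu_p)/m\mu_1$. At unitarity, the logarithmic term stays
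below about $1\%$ for all $u<1$. The smallness of the universal corrections helps
to explain why a mixture of two ideal gases fits the measured pressure so well
\cite{nascimbene,navon}. A complete explanation requires the values of $b_i$ and
$v_p$ at strong coupling, which we have not computed.

In conclusion, we have extended the exact equation of state of the strongly
imbalanced Fermi gas from order $x^2$ to order $x^3$. The many-body problem
reduces to the dispersion of one polaron and the scattering volume of two. Both
could be computed by diagrammatic Monte-Carlo methods \cite{prokofev}.
Conversely, measurements of the dispersion and of the equation of state would
give access to $v_p$, which controls the p-wave pairing of polarons \cite{bfs}.
It would also be interesting to extend the analysis to finite temperature, and to
two dimensions, where Landau damping costs a single power of $k_{F2}$.

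\end{document}
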